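# The bandwidth of MDS code conversion for arbitrary dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimum bandwidth needed to convert data from $[k+r,k]$ MDS codes to $[\ell+s,\ell]$ MDS codes, for all $k\ne\ell$ and all $r,s\ge1$. It was previously known only when one dimension divides the other. We also determine the whole region of achievable per-node downloads. The lower bounds hold for nonlinear and non-stable conversions, and they are attained by linear codes whose nodes send stored symbols without computing. This result lets different stripes use different initial codes. We then show that a single pair of codes attains the optimum whenever $r\le s+1$, and for almost all $(k,\ell)$ for every other $(r,s)$.

## 1. Introduction

Maturana and Rashmi [1] introduced convertible codes, which let a storage system change the parameters of encoded data without reading all of it. They studied the number of nodes accessed. We study the amount of data transferred.

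In the usual notation, our parameters are $(k,r,\ell,s)=(k^I,r^I,k^F,r^F)$. We assume $k\neq\ell$, since $k=\ell$ is the older problem of adding or deleting parities. Put
$$n=k+r,\qquad g=\gcd(k,\ell),\qquad M=k\ell/g,\qquad p=M/k,\qquad q=M/\ell .$$
Write $\ell=ak+b$ with $0\le b<k$. Let $x^+=\max(x,0)$ and $u(B)=\sum_{v\in B}u_v$.

### 1.1 Model

Each node stores an element of a finite alphabet $\mathcal A$, with $|\mathcal A|\ge2$. An $[n,k]$ MDS code is a set of $|\mathcal A|^k$ words in $\mathcal A^n$, each determined by any $k$ of its coordinates. It need not be linear.

There are $p$ initial stripes, holding words of $[k+r,k]$ MDS codes $C_1,\dots,C_p$. There are $q$ final stripes, holding words of $[\ell+s,\ell]$ MDS codes $C'_1,\dots,C'_q$. A *conversion* implements a bijection $\prod C_i\to\prod C'_j$ as follows.

- Some final nodes are *unchanged*. They are distinct initial nodes that keep their contents. The other final nodes are *new*.
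- Each initial node $v$ sends a function $f_v$ of its content to a coordinator.
- The coordinator computes the new nodes from these messages.

The download from $v$ is $\beta_v=\log_{|\mathcal A|}|\operatorname{im}f_v|\in[0,1]$. The *read cost* is $\sum_v\beta_v$. The *bandwidth* is the read cost plus the number of new nodes. A conversion is *stable* if it has the largest possible number of unchanged nodes.

Let $\gamma$ be the infimum of the bandwidth over all alphabets, codes and conversions. Here stripes may use different codes, as in Ge, Cai and Tang [8]. Let $\gamma_1\ge\gamma$ be the infimum when all $C_i$ are equal and all $C'_j$ are equal, as in [1].

### 1.2 Previous results

Maturana, Mukka and Rashmi [2] determined the access cost of linear conversions for all parameters. The bandwidth was known in two regimes.

- **Merge, $k\mid\ell$.** Maturana and Rashmi [3] showed that the optimal read cost is $p\,(r+k(1-r/s))$ if $r<s<k$, and $p\min(k,s)$ otherwise.
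- **Split, $\ell\mid k$.** Maturana and Rashmi [4] gave constructions, bounds and a conjecture. Wang and Hu [5] (for linear codes) and Singhvi, Chopra and Rashmi [6] (for systematic codes) proved tight bounds when $s\ge\ell$ or $r\le\ell$. In October 2026, Wang and Hu [7] settled the remaining range $s<\ell<r$ for linear conversions that read stored symbols. All these results concern stable conversions.

Outside these regimes, a stripe may break into unequal pieces, and the pieces must themselves be chosen. To my knowledge, no tight bandwidth bound was known in that setting.

### 1.3 New results

Let $V$ be the node set of an initial stripe. Its $j$th *cell* $J_j\subseteq V$ consists of its nodes that are unchanged in final stripe $j$.

**Definition.** A set $B\subseteq V$ is *peelable* if at most $r$ nodes remain after deleting $B\cap J_j$ for every $j$ with $|B\cap J_j|\le s$. Put
$$P=\{u\in[0,1]^V:\ u(B)\le r\text{ for every peelable }B\}.$$

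A *layout* is a $p\times q$ matrix of nonnegative integers with row sums $k$ and column sums $\ell$. Its $i$th row $m^{(i)}$ lists the cell sizes of initial stripe $i$. We call the $k$ nodes in cells *data nodes* and the other $r$ nodes *parities*. For a row $m$, define
$$\sigma(m)=\max_{u\in P}u(V)-r .$$
By averaging, $u$ may be taken constant on each cell and on the parities. So $\sigma(m)$ is the value of a linear program with one variable per cell and one more for the parities.

**Theorem 1 (download region).**

(a) In every conversion, the vector $(1-\beta_v)_{v\in V}$ lies in $P$ for each initial stripe.

(b) Fix a layout and, for each initial stripe, a rational point $u\in P$. Let $\alpha$ be a common denominator. Let $\mathbb F$ be a finite field with $|\mathbb F|>\binom nr$, and take as final code $\alpha$ copies of any linear $[\ell+s,\ell]$ MDS code over $\mathbb F$. Then there are $\mathbb F$-linear MDS initial codes over $\mathcal A=\mathbb F^\alpha$ and a linear conversion with this layout in which node $v$ sends $(1-u_v)\alpha$ of its stored symbols.

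**Theorem 2 (optimal bandwidth).** For all parameters with $k\ne\ell$,
$$\gamma=qs+M-\max_{\text{layouts}}\ \sum_{i=1}^p\sigma(m^{(i)}).$$
A stable linear conversion that reads stored symbols attains this value.

In particular, the tight split bounds of [5, 7] remain valid for nonlinear codes, non-stable conversions and arbitrary computation at the nodes.

The linear program often has a closed form. Sort a row as $m_1\ge m_2\ge\cdots$, and put
$$\Phi(m)=\begin{cases}\dfrac rs\,(m_1-s)^+,& r\le s,\\[2mm] \displaystyle\max_{0\le t\le q}\ \frac{r\,(m_1+\dots+m_t-ts)}{r+(t-1)s},& r>s.\end{cases}$$
For $r>s$, also put
$$T=\frac{r(r-s-1)}s,\qquad H=s+\max(r,T),\qquad \Lambda=\frac{H(2s+T)}s .$$

**Theorem 3 (closed forms).** Always $\sigma\ge\Phi$. Equality holds if no cell has $s<m_j<r$. If $r>s$, then $\sigma\le\max(\Phi,T)$. If $r\le s$, then
$$\gamma=qs+M-\frac{r}{sg}\Big(ak\,(k-s)^++b\,(b-s)^+\Big).$$

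**Theorem 4 (one pair of codes).** A single pair of systematic linear codes attains $\gamma$, so that $\gamma_1=\gamma$, in each of these cases:

1. $r\le s+1$;
2. $r\ge s+2$ and $\ell\bmod k>\Lambda$;
3. one of $k,\ell$ divides the other.

In all other cases, $\gamma_1-\gamma$ is bounded by a constant depending only on $r$ and $s$.

For fixed $r,s$, only $O(N\log N)$ pairs $(k,\ell)\in[1,N]^2$ fall outside these cases. I do not determine whether $\gamma_1=\gamma$ for those pairs. For $r>s$, the maximum over layouts is left as a finite optimization. Field size and sub-packetization are not optimized.

**Examples.** For $[9,6]\to[14,10]$, the optimal read cost is $25.5$, whereas access-optimal conversion [2] reads $30$ nodes. For $[16,12]\to[9,8]$, Theorem 3 gives $\sigma\le8$ for every row, with equality for the rows $(8,4,0)$ and $(0,4,8)$. So the optimal read cost is $8$, against $10$.

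**Methods.** The converse is a cut-set argument, in the tradition of [9]. It uses the observation of [1] that the final code's MDS property constrains what must be read. For equal cells, averaging our inequalities gives those of [7]. For achievability, we first design the space of codewords that the coordinator cannot distinguish from zero, and then extend it to an MDS code.

Theorem 4 uses both ideas behind the general construction of [1]. Shifting a block of a Vandermonde matrix only rescales its checks, and minors built from the entries $\theta^{ix}$ have a unique leading term.

## 2. Proof of Theorem 1

### 2.1 The converse

Fix the contents of all initial stripes but one, and let $B$ be peelable in that stripe. Suppose we know the contents of $V\setminus B$ and the messages from $B$. Then we know all messages, and hence all new nodes.

The only unknown nodes of final stripe $j$ are those of $B\cap J_j$. If there are at most $s$ of them, the final code recovers them. After this step, at most $r$ nodes of $V$ are unknown, and the initial code recovers these.

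So the known information determines the initial codeword. Counting gives $k\le n-|B|+\beta(B)$, that is, $\sum_{v\in B}(1-\beta_v)\le r$. This proves (a).

### 2.2 The construction

We use the following fact.

> **(F)** Given at most $|\mathbb F|$ subspaces of a finite-dimensional $\mathbb F$-space, each of codimension at least $d$, some $d$-dimensional subspace meets each of them only in $0$.

To prove it, choose basis vectors one at a time. This is possible because at most $|\mathbb F|$ proper subspaces cannot cover the space.

Suppose each data node $v$ has a vector $h_v\in\mathbb F^s$. The *syndrome* of a cell $J$ is $\sum_{v\in J}h_v\otimes x_v$, where $x_v\in\mathbb F^\alpha$ is the content of $v$.

**Lemma 5.** Suppose that, within each cell, any $s$ or fewer of the $h_v$ are independent. Let $u\in P$, let all $w_v=\alpha u_v$ be integers, and let $|\mathbb F|>\binom nr$. Then there is a linear $[n,k]$ MDS code over $\mathbb F^\alpha$ in which the last $\alpha-w_v$ symbols of the nodes $v\in V$ together determine all cell syndromes.

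*Proof.* Define the following subspaces of $W=(\mathbb F^\alpha)^V$:

- $W_E$ consists of the vectors supported on the node set $E$;
- $U$ consists of the vectors whose transmitted symbols all vanish;
- $Z$ consists of the vectors of $U$ whose cell syndromes all vanish.

We need a subspace $C$ of dimension $k\alpha$ such that $C\cap W_E=0$ whenever $|E|=r$, and $C\cap U\subseteq Z$.

For a subset $A$ of a cell, let $\operatorname{top}(A)$ be the sum of the $\min(s,|A|)$ largest values $w_v$ on $A$. The syndrome map acts separately on the $\alpha$ coordinates. Its rank on $U\cap W_A$ is therefore
$$\sum_{c=1}^{\alpha}\min\big(s,\ |\{v\in A:w_v\ge c\}|\big)=\operatorname{top}(A).$$
Consequently
$$\dim U-\dim Z=\sum_j\operatorname{top}(J_j),\qquad \dim(Z\cap W_E)=w(E)-\sum_j\operatorname{top}(E\cap J_j).$$

Let $|E|=r$. Form $B$ from $E$ by replacing each $E\cap J_j$ with the
$$\max\big(|E\cap J_j|,\ \min(s,|J_j|)\big)$$
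nodes of $J_j$ that have the largest $w_v$. If $|B\cap J_j|>s$, then $|B\cap J_j|=|E\cap J_j|$. Hence $B$ is peelable.

The $i$th largest value of $w$ on $J_j$ is at least the $i$th largest on $E\cap J_j$. So
$$w(B\cap J_j)\ge\operatorname{top}(J_j)+w(E\cap J_j)-\operatorname{top}(E\cap J_j).$$
Summing over the cells and adding the parities in $E$ gives
$$\dim U-\dim Z+\dim(Z\cap W_E)\le w(B)\le r\alpha. \tag{1}$$

Put $d=(\dim U-r\alpha)^+\le k\alpha$. By (1), each $Z\cap W_E$ has codimension at least $d$ in $Z$. By (F), there is a $d$-dimensional $K\subseteq Z$ with $K\cap W_E=0$ for all $r$-sets $E$.

In $W/K$, the images of $U$ and of these $\binom nr$ spaces $W_E$ have dimension at most $r\alpha$. Their codimension is thus at least $k\alpha-d$. By (F), there is $C\supseteq K$ of dimension $k\alpha$ such that $C/K$ meets all these images trivially. Then $C\cap U=K\subseteq Z$, and $C\cap W_E\subseteq K\cap W_E=0$. ∎

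To prove (b), fix a parity-check matrix of the scalar final code. Let $h_v$ be its column at the final position of $v$, and apply Lemma 5 to each initial stripe. The $s$ new nodes of a final stripe are a linear function of the sum of its cell syndromes, so the coordinator can compute them. The $M$ data nodes form an information set both before and after conversion, so the map is a bijection. ∎

## 3. Proof of Theorem 2

**Lemma 6.** Let $u\in P$. Move the nodes of a set $D$ into, out of or between cells, and set $u$ to zero on $D$. The resulting vector lies in the polytope of the new cells.

*Proof.* Subsets of peelable sets are peelable. So if $B$ is peelable for the new cells, then $B\setminus D$ is too. The old and new cells agree outside $D$, so $u(B\setminus D)\le r$. ∎

Consider any conversion, and choose the initial codewords independently and uniformly. The final codewords are then also independent and uniform.

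A set of initial nodes has jointly uniform contents exactly when it has at most $k$ nodes in each initial stripe. The same holds for final nodes, with $\ell$ in place of $k$. A minimal non-uniform set of unchanged nodes would therefore have both $k+1$ and $\ell+1$ elements. Since $k\ne\ell$, no such set exists. Hence the matrix of cell sizes has row sums at most $k$ and column sums at most $\ell$.

Suppose there are $M-d$ unchanged nodes, and so $qs+d$ new nodes. Add $d$ other initial nodes to cells so as to complete the matrix to a layout. Raise their downloads to $1$, which adds at most $d$ to the read cost.

By Theorem 1(a) and Lemma 6, the resulting vectors $u=1-\beta$ lie in the polytopes of this layout. Stripe $i$ then has total download $n-u(V)\ge k-\sigma(m^{(i)})$. Thus the original conversion satisfies
$$\text{read cost}+d\ \ge\ M-\sum_i\sigma(m^{(i)}).$$
Adding $qs$ gives the lower bound. The polytopes have rational vertices, so Theorem 1(b) attains it. ∎

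## 4. Proof of Theorem 3

**Lower bound on $\sigma$.** The indicator vector of the parities shows that $\sigma\ge0$.

If $r\le s$, a peelable set contains at most $s$ nodes of any cell. So we may take $u=r/s$ on the largest cell and $0$ elsewhere. This gives $\sigma\ge(r/s)(m_1-s)$.

If $r>s$ and $t\ge1$, define
$$u^{(t)}=\frac{r}{r+(t-1)s}\ \text{ on the $t$ largest cells and on $r-s$ parities}, \tag{2}$$
and $u^{(t)}=0$ elsewhere. Let $B$ be peelable. If $B$ has at most $s$ nodes in each of these $t$ cells, it meets the support in at most $ts+r-s$ nodes. Otherwise it meets the support in at most $(t-1)s+r$ nodes, which is the same number. So $u^{(t)}\in P$. Its value $u^{(t)}(V)-r$ is the $t$th term in the definition of $\Phi$.

**Upper bound on $\sigma$.** Take an optimal $u$ with constant value $u_j$ on $J_j$. The parities together with $\min(s,m_j)$ nodes from each cell form a peelable set. Hence
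$$\sigma\le\sum_j(m_j-s)^+u_j,\qquad s\sum_{j:\,m_j>s}u_j\le r. \tag{3}$$
For $r\le s$, this gives $\sigma\le\Phi$.

Let $r>s$. Call a cell *large* if $m_j\ge r$ and *medium* if $s<m_j<r$. Let $u^*$ be the largest value of $u_j$ on a large cell, or $0$ if there is none. Put
$$x=(r-s)u^*+s\sum_{\text{large}}u_j,\qquad y=s\sum_{\text{medium}}u_j .$$
Take $r$ nodes from a large cell attaining $u^*$, if there is one, and $s$ nodes from every other large or medium cell. This set is peelable, so $x+y\le r$.

By the definition of $\Phi$, any $t$ cells satisfy $\sum(m_j-s)\le\Phi\cdot(r-s+ts)/r$. Apply this to the large cells with $u_j>\lambda$, and integrate over $0\le\lambda<u^*$. This gives
$$\sum_{\text{large}}(m_j-s)u_j\le\Phi x/r .$$
The medium cells contribute at most $(r-s-1)y/s=Ty/r$ to the first sum in (3). So
$$\sigma\le(\Phi x+Ty)/r\le\max(\Phi,T).$$
If there is no medium cell, then $y=0$ and $\sigma\le\Phi$.

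**The best layout for $r\le s$.** We must maximize $\sum_i(\max_jm^{(i)}_j-s)^+$. The same optimization arises for access cost [2]; we include the short argument.

Assign each row with a positive term to the column of a largest cell. A column that receives $c$ rows contributes at most $\min(ck,\ell)-cs$. This is the sum of the first $c$ terms of
$$\underbrace{k-s,\dots,k-s}_{a},\quad b-s,\quad -s,\ -s,\ \dots$$
At most $p$ terms are used over all columns, and $0\le p-aq=b/g<q$. So the total is at most
$$aq\,(k-s)^++(b/g)(b-s)^+ .$$
To attain it, put $a$ whole rows in each column. Put $b$ nodes of each remaining row in a column of its own, and complete the layout arbitrarily. Multiplying by $r/s$ and using $q=k/g$ gives the stated formula. ∎

## 5. One initial code for every layout

In Section 2, the initial code depends on the cells of its stripe. We now remove this dependence.

**Proposition 7.** For any $k,r,\ell,s$, there is one pair of systematic linear MDS codes that supports every layout with read cost $M-\sum_i\Phi(m^{(i)})$.

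Order the data nodes first by initial stripe and then by final stripe. Every cell is then an interval of positions in both of its stripes.

Let $\mathbb F_0$ be a finite field with more than $\binom nr+r+\ell+(k+1)s$ elements, and let $\eta$ generate $\mathbb F_0^*$. The final code consists of copies of the Reed–Solomon code
$$\sum_{x=1}^{\ell+s}\eta^{ex}X_x=0\qquad(0\le e<s),$$
over $\mathbb F_0$ or an extension, with data in the first $\ell$ positions.

Shifting a cell by $\delta$ positions multiplies its $e$th syndrome component by $\eta^{e\delta}$. So it suffices to compute
$$\sum_{x\in J}\eta^{ex}X_x\qquad(0\le e<s) \tag{4}$$
for every cell $J\subseteq\{1,\dots,k\}$, indexed by initial positions. If $\Phi(m)=0$, we simply read the $k$ data nodes.

**The case $r\le s$.** Apply Lemma 5 with a single cell of size $k$ and $h_x=(\eta^{ex})_{0\le e<s}$. Take $u=r/s$ on the data and $u=0$ on the parities. The messages determine (4) for $J=\{1,\dots,k\}$.

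For a stripe with row $m$, read in full the data nodes outside its largest cell. Subtraction then gives (4) for every cell. The cost is $n-m_1r/s=k-\Phi(m)$.

For the rest of this section, let $r>s$. We stack a family of scalar codes that can be regrouped to suit any choice of cells. Such stacking is in the spirit of Ye and Barg [11], and the additive terms below act as piggybacks [10].

### 5.1 The code

Let $\mathbb F=\mathbb F_0(\theta)$, where $\theta$ has degree greater than $kr^2$ over $\mathbb F_0$. Let
$$\Omega=(\mathbb F_0^*)^k\times\mathbb F_0^{(r-s)\times k}.$$
For $\omega=(c,d)\in\Omega$, let $C_\omega$ consist of the words $(X_1,\dots,X_{k+s},Y_1,\dots,Y_{r-s})\in\mathbb F^n$ satisfying
$$\sum_{x=1}^{k+s}\eta^{ex}X_x=0\quad(0\le e<s),\qquad Y_i=\sum_{x=1}^k(c_x\theta^{ix}+d_{i,x})X_x\quad(1\le i\le r-s). \tag{5}$$
The data symbols $X_1,\dots,X_k$ are free and determine the word.

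**Every $C_\omega$ is MDS.** Consider a word supported in a set of $r$ positions. For some $f\ge0$, this set omits $f$ of the $Y$ positions and contains $s+f$ of the $X$ positions. At least $f$ of these $X$ positions are data positions.

The first $s$ checks and the $f$ equations $Y_i=0$ form a square system in these $s+f$ unknowns. Expand its determinant along the last $f$ rows, as a polynomial in $\theta$ over $\mathbb F_0$. An injective assignment of rows $i$ to data positions $x(i)$ contributes degree at most $\sum_i i\,x(i)$.

By the rearrangement inequality, this sum has a unique maximizer: match the rows, in increasing order, with the $f$ largest data positions of the set, in increasing order. The corresponding coefficient is, up to sign, a product of $c_x$'s and a nonzero $s\times s$ Vandermonde determinant. So the polynomial is nonzero. Its degree is at most $kr^2$, so it does not vanish at $\theta$. Hence the word is zero.

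Let $N=\prod_{t=1}^k(r+(t-1)s)$. The initial code is the direct sum of $N$ copies of every $C_\omega$. We call the summands *layers*. Each node stores one symbol from each layer. This code is MDS and does not depend on the layout.

### 5.2 Regrouping the layers

Let $J_1,\dots,J_t$ be nonempty cells attaining the maximum in $\Phi(m)>0$. Put $A=r+(t-1)s$, and let $z_\nu=\eta^\nu$ for $1\le\nu\le A$. These elements are distinct and nonzero. Define
$$\varepsilon(\nu,i,j,e)=\begin{cases}1,& j\ge2\text{ and }\nu=i+(j-2)s+e,\\0,&\text{otherwise.}\end{cases}$$
The index $i+(j-2)s+e$ lies in $[1,A]$ whenever $1\le i\le r-s$, $2\le j\le t$ and $0\le e<s$.

Define a map $\varphi_\nu:\Omega\to\Omega$ as follows. For $x\in J_j$ with $j\le t$, set
$$c_x\mapsto z_\nu^{-(j-1)s}c_x,\qquad d_{i,x}\mapsto z_\nu^{-(j-1)s}\Big(d_{i,x}+\sum_{e=0}^{s-1}\varepsilon(\nu,i,j,e)\,\eta^{ex}\Big).$$
Leave all other coordinates fixed.

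Each $\varphi_\nu$ is a bijection. So the tuples $(\varphi_1\omega,\dots,\varphi_A\omega)$, for $\omega\in\Omega$, contain each element of $\Omega$ exactly $A$ times in total. Taking each tuple $N/A$ times partitions the layers into *bundles* of $A$ layers.

### 5.3 Converting a bundle

Fix the bundle of $\omega=(c,d)$. Each node now holds a vector in $\mathbb F^A$. Let $L\subseteq\mathbb F^A$ consist of the evaluations at $z_1,\dots,z_A$ of polynomials of degree less than $r$. We identify elements of $L$ with these polynomials. For $x\in J_j$ with $j\le t$, put
$$Z_x(\nu)=z_\nu^{-(j-1)s}X_x(\nu).$$

The messages are as follows.

- Each node $x\in J_1\cup\dots\cup J_t$ sends $Z_x\bmod L$, using $A-r$ symbols.
- Each node $Y_i$ sends $Y_i\bmod L$, using $A-r$ symbols.
- Every other node sends all $A$ symbols.

In units of one node, the read cost is
$$n-\frac rA\,(m_1+\dots+m_t+r-s)=k-\Phi(m).$$

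By linearity, it remains to show that the sums (4) vanish whenever all messages vanish. Suppose all messages vanish. Then the nodes read in full are zero, and all $Z_x$ and $Y_i$ lie in $L$. Put
$$y_{j,e}=\sum_{x\in J_j}\eta^{ex}Z_x\in L\qquad(1\le j\le t,\ 0\le e<s).$$
We must show that every $y_{j,e}$ is zero.

In layer $\nu$, the second equation of (5) reads
$$Y_i(\nu)-\sum_{x\in J_1\cup\dots\cup J_t}(c_x\theta^{ix}+d_{i,x})Z_x(\nu)=\sum_{j,e}\varepsilon(\nu,i,j,e)\,y_{j,e}(z_\nu).$$
As a vector indexed by $\nu$, the left side lies in $L$. The right side is supported on at most $(t-1)s=A-r$ coordinates. An element of $L$ with $r$ zeros is zero, so both sides vanish.

For fixed $i$, distinct pairs $(j,e)$ with $j\ge2$ occupy distinct coordinates $\nu$. Hence
$$y_{j,e}\big(z_{i+(j-2)s+e}\big)=0\qquad(j\ge2,\ 1\le i\le r-s).$$
So for $j\ge2$, the polynomial $y_{j,e}$ has $r-s$ distinct roots. It is either zero or has degree in $[r-s,\,r-1]$.

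The first equation of (5) says that
$$\sum_{j=1}^t z^{(j-1)s}\,y_{j,e}(z)$$
vanishes at $z_1,\dots,z_A$. Its degree is less than $A$, so it is the zero polynomial. The first summand has degree less than $r$. For $j\ge2$, a nonzero $j$th summand has degree in
$$[\,r+(j-2)s,\ r+(j-1)s-1\,].$$
These ranges are disjoint, so every summand is zero. This proves Proposition 7. ∎

## 6. Proof of Theorem 4

If $r\le s+1$, there are no medium cells, so $\sigma=\Phi$ and Proposition 7 is optimal. If $k\mid\ell$, every row has one cell, and $\sigma=\Phi$ by (3). If $\ell\mid k$, there is only one initial stripe, so Theorem 1(b) already gives a single pair of codes.

Now let $r\ge s+2$, and fix an optimal layout. Call a row *poor* if $\sigma\le T$. By Theorem 3, every other row has $\sigma=\Phi$. Proposition 7 therefore loses at most $T$ on each poor row and nothing on the others. Since $\sigma\ge m_1-s$, every cell of a poor row has size at most $s+T\le H$.

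For each row that is not poor, fix an optimal vector $u^{(t)}$ from (2). If $t=1$, call the cell in its support *protected*. All other cells are unprotected.

**Claim.** If some row is poor, and $z$ is an integer with $\Lambda<z\le k$, then every column has fewer than $z$ nodes in unprotected cells.

*Proof.* Suppose some column has at least $z$ such nodes. Choose a poor row. Its cell in this column has size at most $H<z$. Enlarge that cell to size $z$ by swapping the final stripes of other nodes of this row with those of unprotected nodes in the column. Use up the other rows' cells one at a time, so that at most one cell is only partly moved.

The chosen row gains at least $z-s-T$ in $\sigma$. Consider another row, in which $x$ nodes of one cell $J$ are moved.

*The row is not poor.* On $J$ we have $u^{(t)}\le r/(r+s)\le1-s/H$. By Lemma 6, the row loses at most $x(1-s/H)$.

*The row is poor and $J$ is partly moved.* By Lemma 6, it loses at most $x$. Since $x\le H$, this is at most $x(1-s/H)+s$.

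*The row is poor and all of $J$ is moved.* Take an optimal $u$ that is constant on each cell and on the parities, with value $u_J$ on $J$. Put $\mu=\min(s,x)$. Set $u$ to zero on $J$, and add $\mu u_J/r$ to every parity.

If $B$ is peelable for the new cells, then $B\setminus J$ together with $\mu$ nodes of $J$ is peelable for the old cells. So the new weight of $B$ is at most $u(B\setminus J)+\mu u_J\le r$. Taking $B$ to be the set of parities shows that their new values are at most $1$. The new vector is thus feasible, and the row loses at most $(x-s)^+\le x(1-s/H)$.

At most $z$ nodes of other rows are moved in total. So $\sum_i\sigma(m^{(i)})$ increases by at least
$$z-s-T-z(1-s/H)-s=\frac{zs}H-2s-T>0 .$$
This contradicts the optimality of the layout. ∎

We finish with three cases.

**Case $b>\Lambda$.** There are at most $p<(a+1)q$ protected cells, so some column has at most $a$ of them. That column has at least $\ell-ak=b$ unprotected nodes. By the Claim with $z=b$, no row is poor. Hence $\gamma_1=\gamma$.

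**Case $b\le\Lambda<k$.** If some row is poor, the Claim with $z=k$ shows that each column has at least $a$ protected cells. So at most $p-aq=b/g\le\Lambda$ rows are poor, and $\gamma_1-\gamma\le T\Lambda$.

**Case $k\le\Lambda$.** A row with one nonempty cell has $\sigma=\Phi=(k-s)^+$, and by (3) no row has larger $\sigma$. Any $k$ identical rows can be replaced by $k$ one-cell rows with the same column sums. Since $q\le k$, there are at most $(k+1)^k$ possible rows. So some optimal layout has at most $k(k+1)^k$ rows with more than one nonempty cell. Therefore $\gamma_1-\gamma\le Tk(k+1)^k$, which is bounded in terms of $r$ and $s$. ∎
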